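# Exact Results for the $\mathcal C$ Operator in $\mathcal{PT}$-Symmetric Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inner product of a $\mathcal{PT}$-symmetric quantum theory is fixed by an operator $\mathcal C=e^Q\mathcal P$. For $H=p^2+x^2(ix)^\delta$, Bender and Jones obtained a formal leading-order WKB approximation to $Q$. This paper solves the cubic case exactly, with or without a mass term. We exhibit an elementary integral kernel, prove that it is a bounded positive metric, and express $\mathcal C$ as a convergent series in this kernel, with no eigenvalues or eigenfunctions as input. For $0<\delta\le1$ we prove that $Q$ exists as a self-adjoint operator and is unique. For all $0<\delta<2$ we factor $\mathcal C$ exactly into an explicit function of $H$ and a bounded operator, whose large-momentum limit we determine.

## I. Introduction

The Hamiltonians
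$$H=p^2+V(x),\qquad V(x)=x^2(ix)^\delta\qquad(\delta>0)\tag{1}$$
came to prominence in 1998, when Bender and Boettcher found that their eigenvalues are real and positive [1]. Dorey, Dunning, and Tateo proved this [2], and Shin extended the proof to other polynomial potentials [3]. We assume $\delta<2$, so that the eigenfunctions decay exponentially on the real axis, and we work in $L^2(\mathbb R)$ with $\langle f,g\rangle=\int\bar fg\,dx$.

A quantum theory also needs a conserved positive norm, and the $\mathcal C$ operator of Bender, Brody, and Jones provides one [4]. Let $\mathcal P$ be parity and $\mathcal T$ complex conjugation, and normalize the eigenfunctions by
$$\mathcal P\phi_n=\bar\phi_n,\qquad\int\phi_j\phi_n\,dx=\sigma_n\delta_{jn},\qquad\sigma_n=\pm1.\tag{2}$$
On their linear span $\mathcal E$ one defines
$$\mathcal C\phi_n=\sigma_n\phi_n,\qquad\text{or formally}\qquad\mathcal C(x,y)=\sum_n\phi_n(x)\phi_n(y).\tag{3}$$
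Functions of $H$ are defined on $\mathcal E$ in the same way. To write $\mathcal C=e^Q\mathcal P$ is to find a self-adjoint $Q$ with
$$e^{-Q}\phi_n=\mathcal{PC}\phi_n=\sigma_n\bar\phi_n.\tag{4}$$

For the massive cubic oscillator, $Q$ was calculated as a formal power series in the coupling [5]. That series is singular in the massless limit. Bender and Jones [6] therefore inserted WKB eigenfunctions into (3). With $N=2+\delta$ and $\mu=\frac12+\frac1N$, their result is
$$Q\approx-K\,\mathrm{sgn}(p)\,|p|^{2\mu},\qquad K=\frac{\sqrt\pi\,\Gamma(1+1/N)}{\Gamma(3/2+1/N)}\cos\frac\pi N.\tag{5}$$
This formula has no dependence on $x$ and comes with no error estimate. Its derivation is formal: as we will see, the sum in (3) diverges for all real $x$ and $y$.

Later work gave formal expansions for the massless cubic [7] and for small $\delta$ [8], and an exact solution for $\delta=2$ on a complex contour [9]. For $p^2+ix^3$, Siegl and Krejčiřík [10] proved that a bounded *metric* exists, that is, an operator $\eta$ with $\eta H=H^\dagger\eta$ and $\langle f,\eta f\rangle>0$ for $f\ne0$. Their metric is a sum over the unknown eigenfunctions. They also showed that no bounded metric has a bounded inverse, and Henry [11] found the exponential growth rate of $\|\phi_n\|$. Bender and Kuzhel [12] showed that in such a singular situation a complete set of eigenfunctions need not determine $Q$ uniquely. To our knowledge, no metric for the cubic oscillator has been found in closed form, and the uniqueness of its $Q$ has not been settled.

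We solve both problems here. For $H=p^2+ix^3$ we show that
$$\eta(x,y)=\frac{1}{2\sqrt{\pi i(y-x)}}\exp\left[-\frac15\sqrt{i(y-x)}\,\left(2x^2+xy+2y^2\right)\right]\tag{6}$$
is the kernel of a metric, and we construct $\mathcal C$ from it exactly. (All roots are principal.) We then prove an operator version of (5), including its dependence on $x$, for every $0<\delta<2$.

Kernels that intertwine equations of the Heun class have a long history [13–15]. The closest precedent we know is the product formula for the Hermitian quartic oscillator, due to Truong and to Hallnäs and Langmann [14]. The intertwining property of (6) is an identity of that kind. The essential new point is that (6) is positive as an operator.

Section II contains the calculation. In Sec. III we compare the results with (5) and describe what remains open.

## II. Exact Calculation of the $\mathcal C$ Operator

We first construct the cubic metric and obtain $\mathcal C$ from it. We then turn to general $\delta$. The letters $C$ and $c$ denote positive constants that may change from line to line.

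### A. Closed-Form Metric for Cubic Hamiltonians

Consider the family
$$H=p^2+U(b+ix),\qquad U(s)=as-s^3\qquad(a,b\ge0).\tag{7}$$
The choice $a=b=0$ gives $p^2+ix^3$. The choice $a=3b^2$ gives $p^2+3bx^2+ix^3+2b^3$, which after rescaling is the massive oscillator of Ref. [5] at arbitrary coupling.

We use the following facts about $p^2+ix^3$, which are collected in Ref. [10]. It is maximal accretive on the domain $\{f\in L^2:f'',x^3f\in L^2\}$, it has $C_c^\infty$ as a core, it satisfies $H^\dagger=\mathcal PH\mathcal P$, and its resolvent is trace class. The operators $x$ and $x^2$ have relative bound zero, so the same facts hold for (7) after a real constant is added.

For $\mathrm{Re}(s+t)>0$ define
$$k=\sqrt{s+t},\qquad S(s,t)=\tfrac25k^5-kst,\qquad F(s,t)=\frac{e^{S-ak}}{2\sqrt\pi\,k}.\tag{8}$$
Since $(\partial_s-\partial_t)k=0$ and $(\partial_s+\partial_t)k=1/k$, we have
$$(\partial_s-\partial_t)F=(s-t)kF,\qquad(\partial_s+\partial_t)(kF)=(s^2+st+t^2-a)F.$$
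Combining these equations gives
$$[\partial_s^2+U(s)]F=[\partial_t^2+U(t)]F.\tag{9}$$

Let $\eta$ be the integral operator with the Hermitian kernel
$$\eta(x,y)=F(b-ix,b+iy)=\frac{1}{2\sqrt\pi\,k}\exp\left[\frac{3k^5}{20}-\frac k4(x+y)^2-ak\right],\tag{10}$$
where now $k=\sqrt{2b-i(x-y)}$. For $b=0$ we take the boundary value, which is (6) when $a=0$.

*Boundedness.* Put $r=x-y$. Then $\mathrm{Re}\,k\ge\sqrt{|r|/2}$, and $|\arg k|\to\pi/4$ as $|r|\to\infty$. Hence, uniformly for bounded $b$,
$$|\eta(x,y)|\le C|r|^{-1/2}\exp\left[-c|r|^{5/2}-c|r|^{1/2}(x+y)^2\right].\tag{11}$$
The part of the kernel with $|r|>\varepsilon$ is Hilbert–Schmidt. The remainder has norm $O(\sqrt\varepsilon)$ by Young's inequality. Thus $\eta$ is compact and self-adjoint.

*Intertwining.* For $b>0$ the kernel is smooth, and (9) says that $H^\dagger$ acting on $x$ has the same effect as $H$ acting on $y$. Integration by parts gives
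$$\langle g,\eta Hf\rangle=\langle Hg,\eta f\rangle\qquad(f,g\in C_c^\infty).$$
By (11) and dominated convergence, this remains true at $b=0$. It extends from the core to the whole domain of $H$. Therefore $\eta$ maps that domain into the domain of $H^\dagger$, and $\eta Hf=H^\dagger\eta f$.

*Positivity.* The key fact is that the mixed derivative of $S$ is itself a positive kernel:
$$\partial_tS=\frac{t(s+2t)}{2k},\qquad\partial_s\partial_tS=\frac{st}{4k^3}=\frac{1}{2\sqrt\pi}\int_0^\infty dq\,\sqrt q\,\left(se^{-qs}\right)\left(te^{-qt}\right).\tag{12}$$
For $s$ and $t$ in the right half plane, we integrate along straight lines from the origin and obtain
$$S=\tfrac25s^{5/2}+\tfrac25t^{5/2}+L,\qquad L(s,t)=\frac1{2\sqrt\pi}\int_0^\infty dq\,\sqrt q\;v_q(s)v_q(t),\tag{13}$$
where $v_q(s)=\int_0^sze^{-qz}dz$. For $a\ge0$ we also have the Laplace transform
$$\frac{e^{-ak}}{2\sqrt\pi\,k}=\int_0^\infty\frac{dp}{2\pi\sqrt p}\,e^{-a^2/4p}\,e^{-p(s+t)}.\tag{14}$$
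With $w_p(s)=\exp(\frac25s^{5/2}-ps)$, it follows that
$$F(s,t)=e^{L(s,t)}\int_0^\infty\frac{dp}{2\pi\sqrt p}\,e^{-a^2/4p}\,w_p(s)w_p(t).\tag{15}$$

Now let $b>0$ and expand $e^L$ in powers of $L$, as in Schoenberg's classical argument [16]. The functions $w_p$ and $v_q$ take conjugate values at $b\pm ix$. Thus (15) expresses $\eta(x,y)$ as a superposition, with positive weights, of kernels $\overline{h(x)}h(y)$, where
$$h(y)=(w_pv_{q_1}\cdots v_{q_j})(b+iy).$$
The expansion converges absolutely and uniformly for bounded $x$ and $y$, because $v_q=O((1+q)^{-2})$ there. Keeping only the term $j=0$, we find for $f\in C_c^\infty$ that
$$\langle f,\eta f\rangle\ge\int_0^\infty\frac{dp}{2\pi\sqrt p}\,e^{-a^2/4p-2bp}\left|\int dy\,e^{-ipy}\,w_0(b+iy)f(y)\right|^2.\tag{16}$$

The function $w_0(b+iy)$ has no zeros and is $O(e^{-c|y|^{5/2}})$. Fatou's lemma extends (16) first to $b=0$ and then to all $f\in L^2$. The inner integral is an entire function of $p$. If it vanishes for all $p>0$, it vanishes identically, and then $f=0$. We have proved the following.

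**Result 1.** *For all $a,b\ge0$, the kernel (10) defines a compact self-adjoint operator $\eta$ such that $\eta H=H^\dagger\eta$ on the domain of the Hamiltonian (7), and $\langle f,\eta f\rangle>0$ for every $f\ne0$.*

No spectral information was used, so we obtain an elementary proof of the known fact [2,3,17] that the spectrum is real and simple. If $H\phi=E\phi$, then $(E-\bar E)\langle\phi,\eta\phi\rangle=0$, so $E$ is real. A Jordan chain $(H-E)g=\phi$ would give $\langle\phi,\eta\phi\rangle=\langle(H-E)\phi,\eta g\rangle=0$, which is impossible. Each eigenspace is one-dimensional because the Wronskian of two eigenfunctions vanishes at infinity.

The operator $\mathcal P\eta$ commutes with $H$, so $\mathcal P\eta\phi_n=\beta_n\phi_n$ for some number $\beta_n$. Then $\beta_n\langle\phi_n,\mathcal P\phi_n\rangle=\langle\phi_n,\eta\phi_n\rangle>0$. Hence the normalization (2) is possible, and
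$$\eta\phi_n=\beta_n\bar\phi_n,\qquad\beta_n=\sigma_n|\beta_n|\ne0.\tag{17}$$
In other words, $\mathcal C$ is the sign of the explicit compact operator $\mathcal P\eta$.

### B. From the Metric to the $\mathcal C$ Operator

We next show that (4) determines $Q$. The argument needs a real, algebraically simple spectrum and a trace-class resolvent $R=(H+c)^{-1}$ with $\mathrm{Re}\langle f,Rf\rangle\ge0$ and $R^\dagger=\mathcal PR\mathcal P$. We have these properties for (7).

They also hold for (1) with $0<\delta<1$. In that case $H$ is sectorial, with the same form domain as $H_0=p^2+|x|^N+1$. Thus $R=H_0^{-1/2}BH_0^{-1/2}$ with $B$ bounded, and $H_0^{-1}$ is trace class because $N>2$. The eigenvalues are real [2]. A Jordan chain would force $\int\phi_n^2=0$, which is excluded by the independent calculation (24) below.

We use two classical theorems.

* *Langer and Krein* [18]. A compact $R$ with $R^\dagger=\mathcal PR\mathcal P$ has an invariant subspace $\mathcal L=\{f+Xf:f\text{ even}\}$, where $X$ is a contraction from even to odd functions.
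* *Lidskii* [19]. The root vectors of a trace-class operator with $\mathrm{Re}\langle f,Rf\rangle\ge0$ span a dense subspace.

By the second theorem, $\mathcal E$ is dense in $L^2$. The same theorem applies to the restriction of $R$ to $\mathcal L$, so $\mathcal L$ is the closed span of the $\phi_n$ that it contains. These all have $\sigma_n=1$, because $\langle g,\mathcal Pg\rangle\ge0$ on $\mathcal L$. Every even function is the even part of an element of $\mathcal L$. Therefore the even parts of the $\phi_n$ with $\sigma_n=1$ are complete among even functions. Replacing $\mathcal P$ by $-\mathcal P$ shows that the odd parts of the $\phi_n$ with $\sigma_n=-1$ are complete among odd functions.

Since $(1+\mathcal{PC})\phi_n=\phi_n+\sigma_n\mathcal P\phi_n$, the subspace $(1+\mathcal{PC})\mathcal E$ is dense. Also, $\mathcal{PC}$ is symmetric and positive on $\mathcal E$, because $\langle\phi_j,\mathcal{PC}\phi_n\rangle=\delta_{jn}$. It is therefore essentially self-adjoint. Its closure is positive and has dense range, so it equals $e^{-Q}$ for exactly one self-adjoint $Q$.

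The operators $\mathcal Pe^{-Q}\mathcal P$, $\mathcal Te^{-Q}\mathcal T$, and $e^Q$ all send $\bar\phi_n$ to $\sigma_n\phi_n$, and $\mathcal{PE}$ is a core for the first two. Hence all three coincide, and $Q$ anticommutes with $\mathcal P$ and $\mathcal T$.

To identify the quadratic form of $e^{-Q}$, consider
$$J[f]=\sum_n\left|\int\phi_nf\,dx\right|^2\tag{18}$$
on the set where it is finite. This set contains $\mathcal E$, and the form is closed because it is an increasing limit of bounded forms. Its self-adjoint operator sends $\phi_n$ to $\sigma_n\bar\phi_n$. By uniqueness, $J[f]=\|e^{-Q/2}f\|^2$.

For the cubic Hamiltonians we can now eliminate the eigenfunctions. Suppose that $A$ is bounded and $A\phi_n=\tau_n\sigma_n\bar\phi_n$ with $\tau_n\ge0$. Then $\langle\phi_j,A\phi_n\rangle=\tau_n\delta_{jn}$, so $A\ge0$. The vectors $A^{1/2}\phi_n$ are orthogonal and complete in the closure of the range of $A^{1/2}$. Parseval's identity for $A^{1/2}f$ gives
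$$\langle f,Af\rangle=\sum_n\tau_n\left|\int\phi_nf\,dx\right|^2\qquad(f\in L^2).\tag{19}$$

Let $\bar\eta=\mathcal P\eta\mathcal P$, whose kernel is the complex conjugate of (10), and fix $\Lambda\ge\|\eta\|$. We apply (19) to $A=\eta(1-\bar\eta\eta/\Lambda^2)^j$. Since $\bar\eta\eta=(\mathcal P\eta)^2$, Eq. (17) gives $\tau_n=|\beta_n|(1-\beta_n^2/\Lambda^2)^j\ge0$. We then sum over $j$ using
$$\sum_{j\ge0}4^{-j}\binom{2j}j\,z(1-z^2)^j=1\qquad(0<z\le1),$$
with $z=|\beta_n|/\Lambda$. All terms are nonnegative, so the two sums may be interchanged, and the total is $J[f]$.

**Result 2.** *For the Hamiltonians (7), and for (1) with $0<\delta\le1$, exactly one self-adjoint $Q$ satisfies (4). It anticommutes with $\mathcal P$ and $\mathcal T$. For (7), with $\eta$ given by (10) and any $\Lambda\ge\|\eta\|$,*
$$\boxed{\;\mathcal{PC}=e^{-Q}=\frac1\Lambda\sum_{j=0}^\infty\frac1{4^j}\binom{2j}{j}\,\eta\left(1-\frac{\bar\eta\eta}{\Lambda^2}\right)^{j}.\;}\tag{20}$$
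*Every term is bounded and nonnegative. The expectation values of the partial sums increase to $\|e^{-Q/2}f\|^2$ if $f$ is in the domain of $e^{-Q/2}$, and to infinity otherwise.*

Equations (10) and (20) are our main result. When $b=0$, Young's inequality gives $\|\eta\|\le2\pi^{-1/2}\Gamma(6/5)(20\sqrt2/3)^{1/5}<2$, so one may take $\Lambda=2$.

### C. Exact Normalization of the Eigenfunctions

We return to (1) with any $0<\delta<2$. In the variable $s=ix$ the eigenvalue equation is $u''=(s^N+E)u$. We recall some standard facts [2,20]. There is a solution $u(s,E)$, entire in $E$, with the differentiable asymptotic behavior
$$u\sim s^{-N/4}\exp\left(-\tfrac2{N+2}s^{(N+2)/2}\right)\qquad\left(|s|\to\infty,\ |\arg s|<\tfrac{3\pi}{N+2}\right).$$
Its value at the origin is $D(E)=D(0)\prod_j(1+E/e_j)$. Here $D(0)>0$, and the $e_j>0$ are the Dirichlet eigenvalues of $-d^2/ds^2+s^N$ on the half line.

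The steps leading to (24) follow Dorey, Dunning, and Tateo [2] and Trinh [17]; see also Ramond [21]. Let $\omega=e^{2\pi i/(N+2)}$. The solutions
$$u_\pm(s,E)=\mp i\,\omega^{\pm1/2}\,u(\omega^{\mp1}s,\omega^{\pm2}E)\tag{21}$$
decay as $x\to\pm\infty$, respectively. As $s\to+\infty$ both behave as $s^{-N/4}\exp(+\frac2{N+2}s^{(N+2)/2})$. Hence both Wronskians $W[u,u_\pm]$ equal $2$. It follows that $u_+-u_-=-iT(E)u$ for an entire function $T$, and that $W[u_-,u_+]=2iT$. The eigenvalues are the zeros of $T$.

For $E\ge0$ write
$$\omega^{1/2}D(\omega^2E)=M(E)e^{i\vartheta(E)},\qquad M>0,\qquad\vartheta(0)=\frac\pi{N+2}.\tag{22}$$
The product formula shows that $\vartheta'>0$, because $\mathrm{Im}\,\omega^2>0$. Evaluating $u_+-u_-$ at the origin gives
$$TD=2M\cos\vartheta.\tag{23}$$
The eigenvalues are positive [2], so $\vartheta(E_n)=(n+\frac12)\pi$ for $n=0,1,\dots$.

The $\mathcal{PT}$-symmetric eigenfunction $\psi_n(x)=u_\pm(ix,E_n)$ has $\psi_n(0)=(-1)^nM(E_n)$. The differential equation gives $\partial_sW[u_\mp,\partial_Eu_\pm]=u_-u_+$. Integrating along the two halves of the real-$x$ axis yields $\partial_EW[u_-,u_+]=-i\int\psi_n^2\,dx$ at $E_n$. With (23), we obtain
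$$\int\psi_n^2\,dx=-2T'=(-1)^n\frac{4M\vartheta'}{D},\qquad\sigma_n=(-1)^n,\qquad\phi_n(0)^2=\frac{MD}{4\vartheta'},\tag{24}$$
where all functions are evaluated at $E_n$.

For large $n$ we use the WKB approximation with its error bound [22]. Let $q$ be analytic and nonzero on $(0,\infty)$, with $\mathrm{Re}\sqrt q\ge0$ and $\mathcal V=\int_0^\infty|q^{-1/4}(q^{-1/4})''|\,dx<\infty$. Then $\psi''=q\psi$ has a solution
$$\psi=q^{-1/4}\exp\left(-\int_0^x\sqrt q\right)(1+\rho),\qquad|\rho|\le e^{\mathcal V}-1,\qquad\rho(\infty)=0.\tag{25}$$
For $q=s^N+E$ with $|\arg E|\le\pi-\varepsilon$, scaling gives $\mathcal V=O(|E|^{-\mu})$. Therefore
$$D(E)=E^{-1/4}e^{\alpha E^\mu}\left[1+O(|E|^{-\mu})\right],\tag{26}$$
$$\alpha=\int_0^\infty\left(\sqrt{1+s^N}-s^{N/2}\right)ds=\frac{K}{1+\cos(2\pi/N)},$$
where $K$ is the constant in (5).

It follows that $MD\sim E^{-1/2}e^{KE^\mu}$ and $\vartheta=\alpha\sin(2\pi/N)E^\mu+O(E^{-\mu})$. The last formula may be differentiated because (26) holds in a sector. Put $p_n=\sqrt{E_n}$ and $\Delta_n=p_{n+1}-p_n$. The mean value theorem and (24) give
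$$\Delta_n\sim\frac{\pi}{2p_n\vartheta'(E_n)}\sim c\,p_n^{-2/N},\qquad\gamma_n\equiv\phi_n(0)^2e^{-KE_n^\mu}\sim\frac{\Delta_n}{2\pi}.\tag{27}$$

For $H=p^2+ix^3$ we can also evaluate the numbers $\beta_n$ exactly. We match asymptotic behaviors, as was done for the quartic in Ref. [14]. The equation $\mathcal P\eta\psi_n=\beta_n\psi_n$ reads
$$\beta_nu_+(s,E_n)=\int dy\,F(s,iy)\,\psi_n(y)\tag{28}$$
for imaginary $s$. Both sides are analytic for $\mathrm{Re}\,s>0$ and continuous up to the imaginary axis, so (28) also holds for $s>0$.

For such $s$, Eq. (12) gives $\partial_yS(s,iy)=-y\,[k-s/(2k)]$, and
$$\mathrm{Re}\left(k-\frac s{2k}\right)=\left(1-\frac{s}{2|k|^2}\right)\mathrm{Re}\,k\ge\frac{\sqrt s}2.$$
Set $y=s^{-1/4}z$. Then $S-\frac25s^{5/2}$ has real part at most $-z^2/4$, and it tends to $-z^2/4$ as $s\to\infty$. By dominated convergence, the right side of (28) is asymptotic to $s^{-3/4}e^{2s^{5/2}/5}\psi_n(0)$. Comparison with the left side gives $\beta_n=\psi_n(0)=(-1)^nM(E_n)$.

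**Result 3.** *For $H=p^2+ix^3$, with $\eta$ given by (6), we have on $\mathcal E$*
$$\mathcal{PC}=\eta\,M(H)^{-1},\tag{29}$$
*where $M(E)=|D(e^{4\pi i/5}E)|=E^{-1/4}e^{-KE^{5/6}}[1+O(E^{-5/6})]$.*

### D. The $\mathcal C$ Operator at Large Momentum

Equation (29) suggests that for every $\delta$ the unbounded part of $\mathcal C$ is $e^{KH^\mu}$. To prove this, let $\chi_n=\phi_n/\phi_n(0)$ and define
$$\langle f,\Theta f\rangle=\sum_ne^{-KE_n^\mu}\left|\int\phi_nf\,dx\right|^2=\sum_n\gamma_n\left|\int\chi_nf\,dx\right|^2.\tag{30}$$
If this form is bounded, then (2) gives $\Theta\phi_n=e^{-KE_n^\mu}\sigma_n\bar\phi_n$, so that $\mathcal{PC}=\Theta e^{KH^\mu}$ on $\mathcal E$.

*Approximation of the eigenfunctions.* For $x>0$ we have $V=e^{i\pi\delta/2}x^N$, so $\mathrm{Im}\,V>0$. Thus (25) applies to $q=V-E_n$, again with $\mathcal V=O(E_n^{-\mu})$. Using $\mathcal{PT}$ symmetry for $x<0$, we have uniformly on the real axis
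$$\chi_n(x)=\left(1-\frac V{p_n^2}\right)^{-1/4}\exp\left(-ip_n\int_0^x\sqrt{1-\frac V{p_n^2}}\,\right)\left[1+O(p_n^{-2\mu})\right].\tag{31}$$
In particular $|\chi_n(x)|\to1$ for fixed $x$. By (27), the terms of the sum in (3) grow exponentially, as claimed in Sec. I.

We compare $\chi_n$ with
$$g_n(x)=e^{-ip_nx}G(x/\ell_n),\qquad\ell_n=p_n^{1/(N+1)},\qquad G(z)=\exp\left(\frac i2\int_0^zV\right).\tag{32}$$
Here $|G(z)|^2=\exp[-\sin(\pi\delta/2)|z|^{N+1}/(N+1)]$. Put $z=x/\ell_n$ and fix a small $\varepsilon>0$. For $|x|\le\varepsilon p_n^{2/N}$, Taylor expansion of (31) gives $\chi_n=g_ne^\zeta$, where
$$|\zeta|\le C\,\frac{1+|z|^{2N+1}}{p_n\ell_n}\qquad\text{and}\qquad|\zeta|\le C+C\varepsilon^N|z|^{N+1}.$$
Hence $|\chi_n-g_n|\le|G||\zeta|e^{|\zeta|}\le Ce^{-c|z|^{N+1}}/(p_n\ell_n)$ in this region. Outside it, both functions are $O(e^{-cp_n|x|})$. Therefore
$$\|\chi_n-g_n\|^2=O(p_n^{-2}),\qquad\sum_n\gamma_n\|\chi_n-g_n\|^2<\infty.\tag{33}$$
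Replacing $\chi_n$ by $g_n$ thus changes the map $f\mapsto(\sqrt{\gamma_n}\int\chi_nf)_n$ only by a Hilbert–Schmidt operator.

*Boundedness.* Two integrations by parts give
$$|\langle g_j,g_n\rangle|\le\frac{C\ell_{jn}}{1+\ell_{jn}^2(p_j-p_n)^2},\qquad\ell_{jn}=\min(\ell_j,\ell_n).\tag{34}$$
Consider $\sum_j\gamma_j|\langle g_j,g_n\rangle|$. The terms with $p_j<p_n/2$ contribute $O(1/p_n)$. In the remaining terms, $\ell_{jn}$ is comparable to $\ell_n$, and $\Delta_j\le C/\ell_n$ by (27). Their sum is therefore at most $C\int\ell_n\,dp/(1+\ell_n^2p^2)$, which is independent of $n$. By the Schur test with weights $\sqrt{\gamma_j}$, the Gram matrix $\sqrt{\gamma_j\gamma_n}\langle g_j,g_n\rangle$ is bounded. Together with (33), this shows that $\Theta$ is bounded.

*Large momentum.* We test $\Theta$ on the wave packets
$$f_\lambda(x)=\ell^{-1/2}e^{i\lambda x}f(x/\ell),\qquad\ell=|\lambda|^{1/(N+1)}.\tag{35}$$
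Since $\Theta$ is bounded, it is enough to treat $f\in C_c^\infty$. The packets tend weakly to zero as $|\lambda|\to\infty$, so the Hilbert–Schmidt correction drops out. With $\xi_n=\ell(p_n-\lambda)$, what remains of (30) is
$$\sum_n\ell\gamma_n|I_n|^2,\qquad I_n=\int dz\,e^{-i\xi_nz}\,G(z\ell/\ell_n)f(z).$$

Integrating by parts twice gives $|I_n|\le C(1+\ell/\ell_n)^2/(1+\xi_n^2)$. The terms with $p_n<|\lambda|/2$ therefore contribute $O(\ell|\lambda|^{-3})$. By (27), the other terms form a Riemann sum for the measure $d\xi/2\pi$. Its mesh $\ell\Delta_n$ tends to zero, and its summand is dominated by $C(1+\xi^2)^{-2}$.

As $\lambda\to+\infty$, we have $\ell/\ell_n\to1$ for bounded $\xi_n$, and Plancherel's theorem gives the limit $\int|Gf|^2dz$. As $\lambda\to-\infty$, every $\xi_n$ exceeds $\ell|\lambda|$, and the limit is zero.

**Result 4.** *For the Hamiltonian (1) with any $0<\delta<2$, Eq. (30) defines a bounded nonnegative operator $\Theta$, and on $\mathcal E$*
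$$\mathcal{PC}=\Theta\,e^{KH^\mu}.\tag{36}$$
*For every $f\in L^2$, the packets (35) satisfy*
$$\lim_{\lambda\to+\infty}\langle f_\lambda,\Theta f_\lambda\rangle=\int dz\,|f(z)|^2\exp\left[-\frac{\sin(\pi\delta/2)}{3+\delta}|z|^{3+\delta}\right],\qquad\lim_{\lambda\to-\infty}\langle f_\lambda,\Theta f_\lambda\rangle=0.\tag{37}$$

The factor $e^{KH^\mu}$ is sharp. No finite set of terms in (30) contributes to (37). Hence inserting into (30) any positive weights that tend to infinity makes the form unbounded, while weights that tend to zero make it compact.

## III. Discussion and Conclusions

We have obtained an exact metric and an exact $\mathcal C$ operator for the cubic oscillator at every coupling, including the massless point. The uniqueness in Result 2 rules out, for these Hamiltonians, the ambiguity described in Ref. [12]. Whatever other formal solutions the equation $[\mathcal C,H]=0$ may have, only one self-adjoint $Q$ acts on the eigenfunctions as in (4).

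Result 4 shows what is correct in the formula of Bender and Jones and what that formula omits. Writing $\theta$ for the step function, we may abbreviate (36) and (37) as
$$\mathcal{PC}\simeq\theta(p)\exp\left[-\frac{\sin(\pi\delta/2)\,|x|^{3+\delta}}{(3+\delta)\,p}\right]e^{KH^\mu}.$$
Setting $x=0$ and $H=p^2$ reproduces (5) for $p>0$, and the parity-reflected formula does the same for $p<0$. The constant $K$ of Ref. [6] is thus exact. In the operator identity, however, it multiplies a power of $H$ rather than of $p$, and it is accompanied by a factor that cuts off $|x|\gg p^{1/(3+\delta)}$.

The cubic case provides three checks:

* If we drop from (10) the term $3k^5/20$, which is negligible near the diagonal, then (14) shows that (6) has the Weyl symbol $\theta(p)p^{-1/2}e^{-x^4/4p}$. Inserted into (29), this agrees with (36) and (37), which were derived without using $\eta$.
* The exponent $x^4/4p$ is the classical part of the first-order term in the formal massless expansions [5,7].
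* Equations (27) and (33) give $n^{-1}\log\|\phi_n\|^2\to\pi\cot(\pi/N)$. At $N=3$ this is Henry's value $\pi/\sqrt3$ [11].

Several questions remain open. The closed form is confined to cubic potentials, and even there we have found $e^{-Q}$ rather than its logarithm. The series (20) converges slowly on highly excited states because $\beta_n$ is exponentially small, although $\eta$ alone already supplies a conserved positive norm. For $1<\delta<2$ we have proved (36) and (37), but not the completeness of the eigenfunctions or the existence and uniqueness of $Q$. We have not treated $\delta\ge2$, where (5) was also proposed but the eigenvalue problem must be posed on a complex contour.

Finally, the expansion of (15) writes $\eta(x,y)$ as an overlap of coherent states of a free boson. It would be interesting to know whether this structure survives for cubic Hamiltonians with several degrees of freedom, and ultimately for $i\varphi^3$ field theory, where the methods of ordinary differential equations are not available.
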